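\documentclass{amsart}
\usepackage{amssymb}
\usepackage{amsmath}

\DeclareMathOperator{\En}{En}
\DeclareMathOperator{\Con}{Con}
\DeclareMathOperator{\Comp}{Comp}
\DeclareMathOperator{\lcm}{lcm}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\title{On the dynamics of subcontinua beyond trees and graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $f$ be a continuous self-map of a compact metric space $X$. We prove that if $X$ contains no $(n+1)$-od, then every subcontinuum containing a point of period $p$ is asymptotically periodic, with period dividing $pN_n$, where $N_n$ depends only on $n$. For trees we determine exactly which periods occur. We also show that, for arbitrary $X$, the entropy of the map induced on subcontinua is either equal to that of $f$ or infinite, and that equality holds whenever $X$ contains no $\infty$-od.
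\end{abstract}

\maketitle

\section{Introduction}

A \emph{dynamical system} $(X,f)$ consists of a compact metric space $X$ and a continuous map $f:X\to X$. The nonempty compact connected subsets of $X$ are its \emph{subcontinua}. With the Hausdorff metric they form a compact space $\Con(X)$, on which $f$ induces the map $\mathcal F(A)=f(A)$. Following \cite{Matv}, we call $(\Con(X),\mathcal F)$ the \emph{connected envelope} of $(X,f)$. A subcontinuum $A$ is \emph{asymptotically periodic} if the sequence $f^{kq}(A)$, $k\ge0$, converges for some $q\ge1$; the least such $q$ is its \emph{period}. It is \emph{asymptotically degenerate} if the diameter of $f^k(A)$ tends to zero.

Fedorenko \cite{Fed} showed that, under an interval map, a subinterval containing a point of period $p$ is asymptotically periodic with period dividing $2p$. Matviichuk \cite{Matv} obtained asymptotic periodicity for tree maps, without an estimate of the period. He went on to prove that every subcontinuum of a tree is asymptotically periodic or asymptotically degenerate, and that $h(\mathcal F)=h(f)$, where $h$ is topological entropy. The entropy equality was known for transitive graph maps \cite{KwOp}, and Jeli\'c and Oprocha \cite{JO1} established it for all graph maps. In \cite{JO2} they extended the dichotomy to graphs, where a third case, related to irrational rotations, appears. They also bounded the period of a periodic subtree containing a fixed point in terms of the number of endpoints of the tree, and asked for a similar bound on graphs. Their introduction notes that graphs are the only spaces on which the entropy equality is known.

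In the present paper the assumption that $X$ is a tree or a graph is replaced by a restriction on branching alone. For $m\in\{2,3,\dots,\infty\}$, an \emph{$m$-od} is a continuum $B$ having a subcontinuum $K$ such that $B\setminus K$ has at least $m$ components.

In Section~\ref{Per} we prove (Theorem~\ref{Th:Per}) that if $X$ contains no $(n+1)$-od, then a subcontinuum containing a point of period $p$ is asymptotically periodic, and its period divides $pN_n$ for a number $N_n$ depending only on $n$. This covers graphs, and so answers the part of the question in \cite{JO2} that concerns periods. It also covers all arc-like and circle-like continua, such as the pseudo-arc and the solenoids, and hereditarily indecomposable continua of any dimension. As in \cite{Matv,JO1}, we use continua that are covered by their own images. The new ingredient is a bound on the number of pairwise incomparable irreducible continua starting at a given point.

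In Section~\ref{Trees} we return to trees. We find the exact set of periods of subcontinua containing a fixed point (Theorem~\ref{Th:Exact}), and obtain the dichotomy of \cite{Matv} with the optimal information on periods (Theorem~\ref{Th:Dicho}). For other spaces we do not determine the best value of $N_n$; an example shows that the value which is correct for trees fails for graphs.

Finally, in Section~\ref{Entropy}, we prove (Theorem~\ref{Th:Entr}) that $h(\mathcal F)\in\{h(f),\infty\}$ for \emph{every} dynamical system, and that $h(\mathcal F)=h(f)$ if $X$ contains no $\infty$-od. The first assertion was known for homeomorphisms of dendrites; see \cite{KMP} for references and for examples with $h(\mathcal F)=\infty$. The proof uses the combinatorial approach to entropy of Glasner and Weiss \cite{GW} and of Kerr and Li \cite{KL}. We end by showing (Theorem~\ref{Th:Peano}) that among locally connected continua our hypotheses cannot be weakened. This includes a complete answer to the question on functional envelopes asked in \cite{Matv}. One case is left open.

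\emph{Question.} Suppose only that $X$ contains no $\infty$-od. Is every subcontinuum containing a periodic point asymptotically periodic?

\section{The dynamics of a subcontinuum containing a periodic point}\label{Per}

We begin with notation. The metric of $X$ is $\rho$, the Hausdorff metric is $d_H$, and $\Comp(A,x)$ is the component of $A$ containing $x$. A continuum is \emph{irreducible} between two of its points if no proper subcontinuum contains both. The space $X$ is \emph{hereditarily unicoherent} if the intersection of any two of its subcontinua is connected or empty. We use the following standard facts \cite{Nad,IN}.
\begin{itemize}
\item Any two points of a continuum lie in a subcontinuum irreducible between them.
\item If $E$ is a proper subcontinuum of a continuum $C$ and $U\supseteq E$ is open, then there is a continuum $E^+$ with $E\subsetneq E^+\subseteq C\cap U$.
\item If $A\subseteq B$ are continua, then there is a path from $A$ to $B$ in $\Con(B)$ consisting of continua that contain $A$.
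\item A monotone sequence of nonempty compact sets converges in the metric $d_H$, and the union of two compact sets depends continuously on them.
\end{itemize}

Call a family of continua \emph{independent} if they have a common point and none of them lies in the closure of the union of the others. Criteria like the following are familiar in hyperspace theory (cf.\ \cite{Ill}); we include a proof.

\begin{lemma}\label{lm:od}
Let $2\le m\le\infty$. The space $X$ contains an $m$-od in each of the following cases.
\begin{itemize}
\item[(a)] There are a continuum $K$, $m$ continua $C_j\nsubseteq K$ (not necessarily distinct), and components $E_j$ of $C_j\cap K$ which have pairwise disjoint open neighbourhoods $U_j$. For finite $m$ this just means that the $E_j$ are pairwise disjoint.
\item[(b)] There is an independent family of $m$ continua $A_j$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Choose continua $E_j\subsetneq E_j^+\subseteq C_j\cap U_j$ within distance $1/j$ of $E_j$. Then $E_j^+\nsubseteq K$, since $E_j$ is a component of $C_j\cap K$. The set $B=K\cup\bigcup_jE_j^+$ is a continuum, and $B\setminus K$ is the disjoint union of the nonempty relatively open sets $(B\setminus K)\cap U_j$.

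(b) Let $x$ be a common point, and let $Z_j$ be the continuum $\overline{\bigcup_{i\ne j}A_i}$. If some $A_j\cap Z_j$ has at least $m$ components, then it has $m$ pairwise disjoint nonempty clopen subsets. These have pairwise disjoint open neighbourhoods in $X$, so (a) applies with $K=Z_j$.

Otherwise each $A_j\cap Z_j$ has finitely many components. Put $E_j=\Comp(A_j\cap Z_j,x)$ and choose continua $E_j\subsetneq E_j^+\subseteq A_j$, within distance $1/j$ of $E_j$, such that $E_j^+\cap Z_j=E_j$. The continuum $K=\overline{\bigcup_jE_j}$ lies in every $Z_j$. Hence, for the continuum $B=K\cup\bigcup_jE_j^+$, the set $B\setminus K$ is the disjoint union of the nonempty relatively open sets $E_j^+\setminus E_j=B\setminus Z_j$.
\end{proof}

\begin{remark}\label{rm:examples}
An $m$-od in a graph $G$ contains a tree with at least $m$ endpoints. So $G$ contains no $(n+1)$-od for $n=2+\sum_v(\operatorname{val}(v)-2)$, where $v$ runs over the points of valence at least three. The same holds for every $G$-like continuum, that is, one admitting maps onto $G$ with arbitrarily small fibres. Indeed, an $(n+1)$-od is a union of $n+1$ independent continua, and their images under such a map are independent if the fibres are small enough. Hereditarily indecomposable continua contain no $2$-od.
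\end{remark}

In the next three lemmas $n\ge1$ is fixed and \emph{$X$ contains no $(n+1)$-od}. By Lemma~\ref{lm:od}(a), the intersection of two subcontinua then has at most $n$ components.

All families in these lemmas are finite. When we assert that a family has a \emph{large} subfamily with some property, we mean that the size of the subfamily is bounded below by a function of $n$ and of the size of the family, which tends to infinity with the latter. The pigeonhole principle and Ramsey's theorem, with a number of colours bounded in terms of $n$, give large subfamilies. We may pass to a large subfamily any number of times that is bounded in terms of $n$.

\begin{lemma}\label{lm:large}
Let $(C_j)$ be a family of pairwise intersecting continua.
\begin{itemize}
\item[(a)] Given points $y_j\in C_j$, there is a large subfamily which can be ordered so that $y_i\in C_j$ whenever $i\le j$. In particular, its members have a common point.
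\item[(b)] Suppose that the $C_j$ have a common point, $K$ is a continuum, and $E_j$ is a component of $C_j\cap K$. Then a large subfamily of $(E_j)$ has a common point.
\item[(c)] Suppose that the $C_j$ have a common point. Then there is a set $L$ of $n$ indices such that $C_j\subseteq\bigcup_{l\in L}C_l$ for a large set of indices $j\notin L$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Order the indices. Give a pair $i<j$ the first colour if $y_i\in C_j$, the second if $y_i\notin C_j$ but $y_j\in C_i$, and the third otherwise. If all pairs among $j_0,\dots,j_{n+1}$ had the third colour, then the continua $C_{j_0}\cup C_{j_s}$, $1\le s\le n+1$, would be independent. So Ramsey's theorem gives a large set homogeneous in the first or the second colour. In the latter case reverse the order.

(b) No $n+2$ of the $E_j$ are pairwise disjoint. For at most one of these could have $C_j\subseteq K$, since then $E_j=C_j$, and the others would contradict Lemma~\ref{lm:od}(a). By Ramsey's theorem a large subfamily of $(E_j)$ is pairwise intersecting, and (a) applies to it.

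(c) Let the family have $m$ members. By Lemma~\ref{lm:od}(b), among any $n+1$ of them one is covered by the other $n$. Hence some $L$ serves for at least $\binom m{n+1}/\binom mn=(m-n)/(n+1)$ indices $j\notin L$.
\end{proof}

We say that a family of continua $(C_j)$ is \emph{split} if there are points $u\in\bigcap_jC_j$ and $z_j\in C_j$ such that
$$
z_j\notin\Comp(C_i\cap C_j,u)\qquad\text{whenever } i\ne j .
$$

\begin{lemma}\label{lm:step}
Given a split family $(C_j)$, there are an index $l$ and a large set $R$ of other indices with the following property. For each $j\in R$ the set $C_j\cap C_l$ is disconnected, and one can choose components $C'_j$ of these sets so that $(C'_j)_{j\in R}$ is split.
\end{lemma}

\begin{proof}
By Lemma~\ref{lm:large}(a) we may assume that $z_i\in C_j$ for $i<j$. Then all pairwise intersections are disconnected. Take $L$ as in Lemma~\ref{lm:large}(c), and from now on consider only the indices $j$ given there.

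Each $C_j$ is the union of the components of the sets $C_j\cap C_l$, $l\in L$, and there are at most $n^2$ of these. Since $C_j$ is connected, some of them form a chain $D_j^1,\dots,D_j^r$, $r\le n^2$, with
$$
u\in D_j^1,\qquad D_j^s\cap D_j^{s+1}\ne\emptyset\quad(s<r),\qquad z_j\in D_j^r .
$$
Let $D_j^s$ be a component of $C_j\cap C_{l_s}$. Passing to a large subfamily, we may assume that $r$ and $l_1,\dots,l_r$ do not depend on $j$.

Next we make the junctions of these chains independent of $j$. Put $v_0=u$. Suppose that $s<r$ and $v_{s-1}\in D_j^s$ for all $j$. Let $J_j$ be a component of $D_j^s\cap C_{l_{s+1}}$ which meets $D_j^{s+1}$. It is a connected subset of $C_j\cap C_{l_{s+1}}$, so $J_j\subseteq D_j^{s+1}$. By Lemma~\ref{lm:large}(b), after passing to a large subfamily, the $J_j$ have a common point $v_s$. Thus $v_s\in D_j^s\cap D_j^{s+1}$ for all $j$, and we can continue.

Put $z_j^s=v_s$ for $s<r$, and $z_j^r=z_j$. For every pair $i\ne j$ there is $s$ such that
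$$
z_i^s,\ z_j^s\notin\Comp(D_i^s\cap D_j^s,v_{s-1}).
$$
Indeed, if no $s<r$ has this property, then $v_{r-1}\in\Comp(C_i\cap C_j,u)$, and so $s=r$ has it. By Ramsey's theorem, one value of $s$ serves for all pairs from a large set $R$. Take $l=l_s$ and $C'_j=D_j^s$.
\end{proof}

Given a point $x$ of a compact metric space, a \emph{route from $x$} is a continuum irreducible between $x$ and some point; $\{x\}$ is also counted as a route. The \emph{width} $w(x)$ is the supremum of the sizes of families of routes from $x$ none of which contains another.

\begin{lemma}\label{lm:width}
There is a number $w_n$, depending only on $n$, such that $w(x)\le w_n$ for all $x\in X$. If $X$ is hereditarily unicoherent, then $w(x)\le n$.
\end{lemma}

\begin{proof}
Let $I_j$ be pairwise incomparable continua, with $I_j$ irreducible between $x$ and $z_j$. If $z_j\in\Comp(I_i\cap I_j,x)$, then this component equals $I_j$, and so $i=j$. Thus the family is split. In the hereditarily unicoherent case it follows that $z_j\notin I_i$ for $i\ne j$, so the family has at most $n$ members by Lemma~\ref{lm:od}(b).

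In general, suppose that the size of the family exceeds a suitable number $w_n$. Then Lemma~\ref{lm:step} can be applied $n+1$ times. We get nonempty index sets $R_0\supseteq\dots\supseteq R_{n+1}$, families $(C_j^t)_{j\in R_t}$, and indices $l_t\in R_t$, $0\le t\le n$, such that for $j\in R_{t+1}$ the set $C_j^t\cap C_{l_t}^t$ is disconnected and has $C_j^{t+1}$ as a component.

Fix $j\in R_{n+1}$ and write $W_t=C_j^t$ and $V_t=C_{l_t}^t$. Both sequences decrease. We claim that every component of $W_t\cap V_t$ is a component of $W_0\cap V_t$. This is trivial for $t=0$. If it holds for $t-1$, then $W_t$ is a component of $W_0\cap V_{t-1}$. As $V_t\subseteq V_{t-1}$, any connected subset of $W_0\cap V_t$ which meets $W_t$ lies in $W_t$, and the claim follows for $t$.

For $0\le t\le n$ choose a component $E_t\ne W_{t+1}$ of $W_t\cap V_t$. These sets are pairwise disjoint, because $E_t\subseteq W_t\setminus W_{t+1}$. By the claim, $E_t$ is a component of $W_0\cap V_t$, and this intersection is disconnected, so $V_t\nsubseteq W_0$. Lemma~\ref{lm:od}(a), with $K=W_0$, now gives an $(n+1)$-od, a contradiction.
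\end{proof}

\begin{remark}\label{rm:width}
In a tree $T$, with set of endpoints $\En(T)$, the routes from $x$ are the arcs $[x,z]$. Hence $w(x)=|\En(T)\setminus\{x\}|$ if $T$ is nondegenerate. If $x$ is a vertex of a graph with $e$ edges, then $w(x)\le e\,2^e$. Indeed, an arc from $x$ consists of some whole edges followed by an initial part of one more oriented edge, and two arcs using the same whole edges and the same last oriented edge are nested.
\end{remark}

We now turn to dynamics. The next lemma needs no assumption on $X$ other than finiteness of the width at one point.

\begin{lemma}\label{lm:pump}
Let $x$ be a fixed point of $f$ with $w=w(x)<\infty$, and let $N=\lcm(1,\dots,w)$. Suppose that $x\in A\in\Con(X)$, $k\ge w(w+1)N$ and $y\in f^k(A)$. Then either $y\in f^{k-N}(A)$, or $y\in f^{k+tN}(A)$ for all $t\ge0$.
\end{lemma}

\begin{proof}
Take $z\in A$ with $f^k(z)=y$. Choose successively continua $I_0\subseteq A$ and $I_{i+1}\subseteq f(I_i)$ so that $I_i$ is irreducible between $x$ and $f^i(z)$. Then $y\in I_k$, and $I_j\subseteq f^{j-i}(I_i)$ for $i\le j$. Among any $w+1$ consecutive terms $I_i$, two are comparable.

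Suppose first that $I_i\subseteq I_j$ for some $i<j\le k$ with $j-i\le w$. Then $I_i\subseteq f^{j-i}(I_i)$. Since $j-i$ divides $N$, we have $I_i\subseteq f^{tN}(I_i)$ for all $t\ge0$. Therefore
$$
y\in f^{k-i}(I_i)\subseteq f^{k-i+tN}(I_i)\subseteq f^{k+tN}(A).
$$

Otherwise, every block of $w+1$ consecutive indices in $\{0,\dots,k\}$ contains a pair $i<j$ with $I_j\subseteq I_i$. There are $wN$ disjoint blocks, so in at least $N$ of them the difference $d=j-i$ is the same. Take $r=N/d$ such pairs $i_1<j_1<\dots<i_r<j_r$. We have $I_{j_1}\subseteq I_{i_1}\subseteq f^{j_1-d}(A)$. If $I_{j_s}\subseteq f^{j_s-sd}(A)$, then
$$
I_{j_{s+1}}\subseteq I_{i_{s+1}}\subseteq f^{i_{s+1}-j_s}(I_{j_s})\subseteq f^{i_{s+1}-sd}(A)=f^{j_{s+1}-(s+1)d}(A).
$$
So $I_{j_r}\subseteq f^{j_r-N}(A)$, and $y\in f^{k-j_r}(I_{j_r})\subseteq f^{k-N}(A)$.
\end{proof}

\begin{theorem}\label{Th:Per}
Let $(X,f)$ be a dynamical system such that $X$ contains no $(n+1)$-od, and let $A\in\Con(X)$ contain a periodic point $x$ of period $p$. Then $A$ is asymptotically periodic, and its period divides $p\cdot\lcm(1,\dots,w(x))$.

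In particular, the period divides $pN_n$, where $N_n=\lcm(1,\dots,w_n)$ depends only on $n$. If $X$ is hereditarily unicoherent, then it divides $p\cdot\lcm(1,\dots,n)$.
\end{theorem}

\begin{proof}
By Lemma~\ref{lm:width}, $w=w(x)$ is finite. Replacing $f$ with $f^p$, we may assume that $x$ is fixed. Let $N=\lcm(1,\dots,w)$ and put
$$
B_j=f^{(w(w+1)+j)N}(A),\qquad P_j=\bigcap_{l\ge j}B_l,\qquad Q_j=\bigcap_{0\le l\le j}B_l .
$$
The sets $P_j$ and $Q_j$ are compact and contain $x$. The former increase and the latter decrease. By Lemma~\ref{lm:pump}, $B_j\setminus P_j\subseteq B_{j-1}\setminus P_{j-1}$ for $j\ge1$. Hence $B_j\setminus P_j\subseteq Q_j$, that is, $B_j=P_j\cup Q_j$. Both monotone sequences converge, and therefore so does $B_j$. The remaining assertions follow from Lemma~\ref{lm:width}.
\end{proof}

\section{The periods of subcontinua of a tree}\label{Trees}

Write $a\vee b$ for the coordinatewise maximum of $a,b\in\mathbb R^n$. Consider finite sets $V\subset\mathbb R^n$ closed under $\vee$, and maps $g:V\to V$ with $g(a\vee b)=g(a)\vee g(b)$. Let $\Lambda(n)$ be the set of minimal periods of periodic points of all such maps. Clearly $\Lambda(n-1)\subseteq\Lambda(n)$, and permutations of coordinates show that $\{1,\dots,n\}\subseteq\Lambda(n)$.

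Up to a change of sign, these maps are the lower semilattice homomorphisms of nonlinear Perron--Frobenius theory. Nussbaum, Scheutzow and Verduyn Lunel \cite{NSV} describe their periods combinatorially, by means of admissible arrays; our proofs do not use that description. A bound for the periods in the next theorem was given in \cite{JO2}. What we add is the exact list.

\begin{theorem}\label{Th:Exact}
Let $T$ be a nondegenerate tree, $x\in T$ and $n=|\En(T)\setminus\{x\}|$. The periods of the subcontinua containing $x$, under all maps $f:T\to T$ fixing $x$, form exactly the set $\Lambda(n)$. The least common multiple of these periods is $\lcm(1,\dots,n)$.
\end{theorem}

\begin{proof}
Let $e_1,\dots,e_n$ be the endpoints other than $x$, and fix a length metric on $T$. To a subcontinuum $B\ni x$ assign the vector of lengths of the arcs $B\cap[x,e_i]$. This assignment is injective and turns $\cup$ into $\vee$.

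If $f(x)=x\in A$, then by Theorem~\ref{Th:Per} the iterates of $A$ approach a cycle of continua containing $x$, whose length is the period of $A$. The unions of members of this cycle form a finite invariant family, and $f(B\cup C)=f(B)\cup f(C)$. So the period of $A$ belongs to $\Lambda(n)$.

Conversely, let $V$ and $g$ be as above. After an increasing change of each coordinate, $V\subseteq\{1,\dots,M\}^n$. We use the usual formula for extending a semilattice homomorphism with values in a product of chains. For $1\le i\le n$ and $t\in\{1,\dots,M\}$, define a vector $\varphi_i(t)$ by
$$
\varphi_i(t)_j=\min\{g(v)_j: v\in V,\ v_i\ge t\},\qquad 1\le j\le n,
$$
where $\min\emptyset=M$. It is nondecreasing in $t$. We claim that
\begin{equation}\label{eq:join}
g(a)=\varphi_1(a_1)\vee\dots\vee\varphi_n(a_n)\qquad(a\in V).
\end{equation}
Taking $v=a$ gives $\varphi_i(a_i)\le g(a)$. For the opposite inequality fix $j$, and choose $v^i\in V$ with $v^i_i\ge a_i$ and $g(v^i)_j=\varphi_i(a_i)_j$. Then $a\le v^1\vee\dots\vee v^n$. Since $g$ preserves $\vee$, it is monotone, and $g(a)_j\le\max_ig(v^i)_j$. This proves \eqref{eq:join}.

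Choose pairwise disjoint arcs $\gamma_i:[0,M]\to T$ with $\gamma_i(M)=e_i$, containing neither $x$ nor any branch point. Let $K=T\setminus\bigcup_i\gamma_i((0,M])$ and
$$
A(a)=K\cup\bigcup_i\gamma_i([0,a_i]).
$$
Define $f$ to be the identity on $K$. On $\gamma_i([t-1,t])$, $t=1,\dots,M$, let $f$ be a loop based at $\gamma_i(0)$ whose image is the subtree $A(\varphi_i(t))$. Then $f$ is continuous and fixes $x$. By \eqref{eq:join} and the monotonicity of $\varphi_i$, we have $f(A(a))=A(g(a))$ for all $a\in V$. So every period of $g$ is realized.

Finally, the periods include $1,\dots,n$, and they divide $\lcm(1,\dots,n)$ by Theorem~\ref{Th:Per} and Remark~\ref{rm:width}.
\end{proof}

We can now sharpen the main theorem of \cite{Matv}. In one case we rely on \cite[Theorem~2]{Matv}: \emph{if a tree map has no periodic cut-point, then every subcontinuum is asymptotically periodic}.

\begin{theorem}\label{Th:Dicho}
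Let $T$ be a tree with $n\ge2$ endpoints, $f:T\to T$ a map, and $A\in\Con(T)$.
\begin{enumerate}
\item If the iterates of $A$ are pairwise disjoint, then $A$ is asymptotically degenerate.
\item If $f^i(A)\cap f^{i+m}(A)\ne\emptyset$ for some $i\ge0$ and $m\ge1$, then $A$ is asymptotically periodic under $f^m$, with period in $\Lambda(n)$. In particular, its period under $f$ divides $m\cdot\lcm(1,\dots,n)$.
\end{enumerate}
On every such tree, each element of $\Lambda(n)$ occurs in (2) with $m=1$.
\end{theorem}

\begin{proof}
The first assertion holds because $T$ has finite length. In the second we may increase $i$ to a multiple of $m$. Replacing $A$ with $f^i(A)$ and $f$ with $f^m$, we then assume that $A\cap f(A)\ne\emptyset$.

The set $Y=\bigcup_kf^k(A)$ is connected and invariant. If it contains a periodic point, then $A$ is asymptotically periodic by Theorem~\ref{Th:Per}. If not, the same conclusion follows from the quoted result applied to the tree $\overline Y$, since all cut-points of $\overline Y$ lie in $Y$.

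Consecutive members of the limit cycle intersect, so their union is an invariant subtree. It contains a fixed point, which must belong to every member of the cycle. By Theorem~\ref{Th:Exact} the length of the cycle is in $\Lambda(n)$. The last assertion is Theorem~\ref{Th:Exact} for a cut-point $x$.
\end{proof}

\begin{remark}\label{rm:graph}
Hereditary unicoherence cannot be dropped from the last assertion of Theorem~\ref{Th:Per}, even for graphs. Take points $c_j$, $j\in\mathbb Z/4$, and arcs $W_k$, $k\in\mathbb Z/16$, where $W_k$ joins $c_{k\bmod4}$ to a new point $t_k$. For $j=0,\dots,3$ add an arc $Q_j$ from $t_{4+j}$ to $c_{j+1}$. For $s=0,1$ add an arc $P_s$ from $t_s$ to $t_{s+2}$, and an arc $R_s$ from one more point $x$ to $t_{8+s}$. The only branch points of this graph are the four points $c_j$, of valence five. So it contains no $15$-od, by Remark~\ref{rm:examples}.

The set $D_s=P_s\cup\bigcup_{k\equiv s\ (\mathrm{mod}\ 2)}W_k$ is a tree. Read the indices of $P,R,D$ modulo $2$ and those of $Q$ modulo $4$. Let $f$ fix $x$ and map $W_k$ homeomorphically onto $W_{k+1}$, with $f(t_k)=t_{k+1}$. Extend it over the other arcs by paths so that
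$$
f(P_s)=D_{s+1},\qquad f(Q_j)=D_{j+1}\cup Q_{j+1},\qquad f(R_s)=D_{s+1}\cup R_{s+1}.
$$
The continua $A_k=R_k\cup D_k\cup Q_k\cup W_{k+1}$ contain $x$ and satisfy $f(A_k)=A_{k+1}$. Their period is $16$, which does not divide $\lcm(1,\dots,14)$.
\end{remark}

\section{Entropy of induced systems}\label{Entropy}

We use Bowen's definition of entropy \cite{Bow}. A set is \emph{$(n,f,\varepsilon)$-separated} if any two of its points are more than $\varepsilon$ apart at one of the times $0,\dots,n-1$. For a compact set $K$, not necessarily invariant, $h(f,K)$ is the limit as $\varepsilon\to0$ of the upper exponential growth rate in $n$ of the largest size of such a subset of $K$. Thus $h(f)=h(f,X)$. Two known results will be needed.

\begin{lemma}[{\cite[Theorem~17]{Bow}}]\label{lm:Bowen}
If $\pi:(Y,g)\to(X,f)$ is a factor map, then $h(g)\le h(f)+\sup_{x\in X}h(g,\pi^{-1}(x))$.
\end{lemma}

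\begin{lemma}[{\cite[Lemma~3.3]{KL}}]\label{lm:KL}
For every $b>0$ there is $c>0$ with the following property. Let $Z$ be a finite set and $S\subseteq\{0,1,2\}^Z$. Suppose that at least $2^{b|Z|}$ sets of the form $\prod_{z\in Z}(\{0,1,2\}\setminus\{i_z\})$, with $i_z\in\{1,2\}$, are needed to cover $S$. Then there is $W\subseteq Z$ such that $|W|\ge c|Z|$ and $S|_W\supseteq\{1,2\}^W$.
\end{lemma}

\begin{theorem}\label{Th:Entr}
Let $(X,f)$ be any dynamical system and $(\Con(X),\mathcal F)$ its connected envelope. Then $h(\mathcal F)=h(f)$ or $h(\mathcal F)=\infty$. If $X$ contains no $\infty$-od, then $h(\mathcal F)=h(f)$.
\end{theorem}

\begin{proof}
The singletons form a copy of $(X,f)$, so $h(\mathcal F)\ge h(f)$. We assume that $h(\mathcal F)>h(f)$ and prove that $X$ contains an $\infty$-od and that $h(\mathcal F)=\infty$.

The set $Y=\{(x,A):x\in A\}\subseteq X\times\Con(X)$ is closed and invariant under $f\times\mathcal F$. Both $(X,f)$ and $(\Con(X),\mathcal F)$ are factors of it. By Lemma~\ref{lm:Bowen}, some fibre of $Y\to X$ has positive entropy. So there are $x\in X$ and $\eta,\delta>0$ such that, for infinitely many $n$, there is an $(n,\mathcal F,4\eta)$-separated family of at least $2^{\delta n}$ continua containing $x$.

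Let $P\subseteq X$ be a finite $\eta$-dense set, and put $Z=P\times\{0,\dots,n-1\}$. Code each member $A$ of the family by a word in $\{0,1,2\}^Z$. Its letter at $(p,k)$ is $1$ if $\dist(p,f^k(A))\le\eta$, is $2$ if $\dist(p,f^k(A))\ge3\eta$, and is $0$ otherwise. If two continua are more than $4\eta$ apart, then some $p\in P$ is within $\eta$ of one of them and more than $3\eta$ from the other. So any two of our words have the letters $1$ and $2$ at the same place, and no product set from Lemma~\ref{lm:KL} contains both.

Apply that lemma with $b=\delta/|P|$, and then the pigeonhole principle. We get $c>0$, a point $p\in P$ and, for infinitely many $n$, a set $I^n\subseteq\{0,\dots,n-1\}$ with $|I^n|\ge cn$ such that every pattern of the letters $1,2$ occurs on $\{p\}\times I^n$.

Write $\varphi(A)=\dist(p,A)$. This function is $1$-Lipschitz, and $\varphi(A\cup B)=\min\{\varphi(A),\varphi(B)\}$. Call a set $I$ of nonnegative integers \emph{free} if there are continua $A_i$, $i\in I$, with a common point, such that
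\begin{equation}\label{eq:free}
\varphi(f^i(A_i))\le\eta,\qquad\varphi(f^j(A_i))\ge3\eta\quad\text{for all } j\in I\setminus\{i\}.
\end{equation}
The sets $I^n$ are free. The indicator sequences of free sets form a set $\Omega$ which is shift-invariant (use the continua $f(A_{i+1})$) and closed (use compactness of $X$ and $\Con(X)$ and a diagonal subsequence). A weak limit of the empirical measures of length $n$ of the sequences $1_{I^n}$ is an invariant measure on $\Omega$ giving the symbol $1$ mass at least $c$. By the ergodic theorem there is a free set $I$ of density at least $c$. Fix continua $A_i$, $i\in I$, satisfying \eqref{eq:free}, and their common point $y$.

The map $f^i$ sends some point of $A_i$ to within $\eta$ of $p$, while it sends $\overline{\bigcup_{j\ne i}A_j}$ to points at distance at least $3\eta$ from $p$. So the family $(A_i)$ is independent, and $X$ contains an $\infty$-od by Lemma~\ref{lm:od}(b).

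Further, $\varphi(\{f^i(y)\})\ge3\eta$ for $i\in I$, because $y\in A_j$ for $j\ne i$. Moving along a path from $\{y\}$ to $A_i$, we find for each $t\in[\eta,3\eta]$ a continuum $A_i(t)$ with
$$
y\in A_i(t)\subseteq A_i,\qquad\varphi(f^i(A_i(t)))=t .
$$
For any choice of $t_i\in[\eta,3\eta]$, $i\in I\cap[0,n)$, the union $A$ of the $A_i(t_i)$ is a continuum. By \eqref{eq:free}, $\varphi(f^i(A))=t_i$ for all these $i$. Letting each $t_i$ run over $M$ equally spaced values, we get $M^{|I\cap[0,n)|}$ continua which are $(n,\mathcal F,\eta/M)$-separated. Thus $h(\mathcal F)\ge c\log M$ for every $M\ge2$.
\end{proof}

By Remark~\ref{rm:examples}, the equality $h(\mathcal F)=h(f)$ holds for every map of a graph, of a $G$-like continuum, or of a hereditarily indecomposable continuum.

The \emph{functional envelope} of $(X,f)$ \cite{AKoS} is defined as follows. Identify continuous self-maps of $X$ with their graphs, and take the closure of this family in the space of closed subsets of $X\times X$. That space carries the Hausdorff metric derived from the maximum metric on $X\times X$. On the closure we have the map $F(\Phi)=(\mathrm{id}\times f)(\Phi)$, which extends $\psi\mapsto f\circ\psi$.

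It is shown in \cite{Matv} that $h(f)=0$ implies $h(F)=0$ on trees, and it is asked there whether this remains true for graphs and for dendrites. For graphs a positive answer already follows from \cite{JO1} and the counting argument of \cite{Matv}. Particular dendrite maps with $h(\mathcal F)>h(f)$ are also known; see the references in \cite{JO1}. The full picture for locally connected continua is this.

\begin{theorem}\label{Th:Peano}
For a nondegenerate locally connected continuum $X$ the following are equivalent.
\begin{enumerate}
\item $X$ is a graph.
\item For every map $f:X\to X$, each subcontinuum containing a periodic point is asymptotically periodic.
\item $h(\mathcal F)=h(f)$ for every map $f:X\to X$.
\item $h(F)=0$ for every map $f:X\to X$ with $h(f)=0$.
\end{enumerate}
Moreover, $X$ is a tree if and only if, for every map $f:X\to X$, each subcontinuum is asymptotically periodic or asymptotically degenerate.
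\end{theorem}

\begin{proof}
By Theorems~\ref{Th:Per} and~\ref{Th:Entr}, (1) implies (2) and (3).

That (3) implies (4) is the argument of \cite[Lemma~7]{Matv}. Cover $X$ by continua $X_1,\dots,X_m$ of diameter at most $\varepsilon$. By density, an $(n,F,\varepsilon)$-separated set may be assumed to consist of continuous maps. For any two of them, $\psi$ and $\psi'$, there is $k$ such that $\psi(X_k)$ and $\psi'(X_k)$ are $(n,\mathcal F,\varepsilon)$-separated. So the size of the set is at most the $m$-th power of the largest size of an $(n,\mathcal F,\varepsilon/2)$-separated set. Hence $h(\mathcal F)=0$ implies $h(F)=0$.

Now let $X$ not be a graph; we show that (2) and (4) fail. If every point had a neighbourhood which is a tree, then $X$ would be a graph by compactness. So some $x\in X$ is not an interior point of any tree in $X$.

Starting with $T_0=\{x\}$, we build trees $T_j=T_{j-1}\cup\alpha_j$. Take $y_j\notin T_{j-1}$ close to $x$ and, by local arcwise connectedness, a small arc from $y_j$ to $x$. Let $\alpha_j$ follow this arc until it first meets $T_{j-1}$, and then go to $x$ inside $T_{j-1}$. We can make the diameter of $\alpha_j$ less than $1/j$, and so small that $\alpha_j$ misses $y_1,\dots,y_{j-1}$. Then $y_j$ is outside the closed set $\bigcup_{i\ne j}\alpha_i$. Choose pairwise disjoint open sets $U_j\ni y_j$ such that $U_j\cap\alpha_i=\emptyset$ for $i\ne j$.

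Put $f=x$ outside $\bigcup_{j\ge2}U_j$. On $U_{j+1}$ let $f$ be a continuous function $X\to[0,1]$, equal to $1$ at $y_{j+1}$ and to $0$ off $U_{j+1}$, followed by a parametrization of $\alpha_j$ starting at $x$. The map $f$ is continuous, since the arcs shrink to $x$. It satisfies $f(\alpha_{j+1})=\alpha_j$ and $f(\alpha_1)=\{x\}$. Every point is eventually mapped to the fixed point $x$, so $h(f)=0$ by the variational principle.

For a set $J$ of positive integers put $A_J=\{x\}\cup\bigcup_{j\in J}\alpha_j$. The continuum $f^k(A_J)$ contains $y_1$ if $k+1\in J$, and misses $U_1$ otherwise. If $J$ is not eventually periodic, then $A_J$ is neither asymptotically periodic nor asymptotically degenerate. So (2) fails.

The $2^n$ trees $A_J$, $J\subseteq\{1,\dots,n\}$, are $(n,\mathcal F,\varepsilon)$-separated for some $\varepsilon$ independent of $n$. Each set $X\times A_J$ belongs to the functional envelope. Indeed, it is the limit of the graphs of $\beta\circ u_m$, where $\beta$ maps $[0,1]$ onto $A_J$ and $u_m:X\to[0,1]$ maps every ball of radius $1/m$ onto $[0,1]$. (To get $u_m$, choose finitely many disjoint arcs so that every such ball contains one, map each onto $[0,1]$, and apply Tietze's theorem.) Since $F(X\times A)=X\times f(A)$, these $2^n$ sets are $(n,F,\varepsilon)$-separated. Thus $h(F)\ge\log2$, and (4) fails.

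It remains to prove the last assertion. The dichotomy holds on trees, and we have just seen that it fails if $X$ is not a graph. If $X$ is a graph containing a circle, compose a retraction onto this circle with an irrational rotation. A nondegenerate arc of the circle is then neither asymptotically periodic nor asymptotically degenerate.
\end{proof}

\end{document}
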